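# Fundamental Limits of Quantum Federated Learning over Classical Links

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum federated learning (QFL) lets clients with quantum data train a common classifier by exchanging classical messages. Chehimi and Saad introduced a QFL framework and evaluated it in simulation. However, the accuracy attainable with a given number of samples and bits has remained open. This paper considers $K$ clients that each hold $M$ labeled $d$-dimensional states and upload $b$ bits. Under mild conditions, the minimax excess classification error is shown to be $\sqrt{d^3/(K\Phi)}$, capped at a constant, up to one factor $\log d$. Here $\Phi=\min\{b,M,d^2\}\cdot\min\{b,\sqrt M,d\}$ for non-IID clients. For IID clients, $M/d$ is added to the second factor. First, a one-shot protocol is constructed that divides the samples into symmetric blocks and reports a few of them. Its information content can grow quadratically with $b$. Then, converse bounds are proved for arbitrarily interactive protocols with local quantum memory. The results show that measuring samples one at a time can be polynomially suboptimal, and they identify when non-IID data is harder than IID data.

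## 1 Introduction

Quantum sensors and processors produce data that is difficult to move. Learning across such devices therefore requires each of them to measure its own data and describe the result briefly.

### 1.1 Quantum Machine Learning

Quantum classifiers, including quantum convolutional neural networks (QCNNs) [2], label a state by measuring it. The best such measurement depends on the unknown data distribution, so learning it is closely related to state tomography. Tomography to error $\varepsilon$ takes $\Theta(d^2/\varepsilon^2)$ samples with joint measurements [3, 4], and $\Theta(d^3/\varepsilon^2)$ with single-sample measurements [5].

### 1.2 Quantum Communication Networks

Classical links prevent joint measurements across clients, and they also limit how much a client can say about its local measurement. The two restrictions interact, because the outcome of an optimal joint measurement takes many bits to describe.

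### 1.3 Problem Statement

In the simulations of [1], federated averaging of a QCNN performs comparably to centralized training, on both IID and non-IID data. These observations raise three questions:

- What is the smallest error that any QFL protocol can achieve?
- When can QFL match centralized learning, and what should the clients measure?
- Does non-IID quantum data carry a fundamental cost?

### 1.4 Contributions

- We determine the joint dependence of the minimax error on $K,M,b,d$ up to one logarithm, and up to constants in several regimes.
- We construct an unbiased state estimator that uses $m^2\le d^2$ samples, occupies $O(m\log d)$ bits, and has variance $O(d^2/m^2)$.
- We prove converse bounds that allow any number of rounds, with quantum memory kept between them.
- We prove polynomial separations between joint and sample-by-sample local processing, and between IID and non-IID data.

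The same results hold for distributed tomography.

### 1.5 Related Works

Recent QFL theory analyzes particular training and aggregation rules [15, 16]. The excess error of a learned quantum classifier was studied for centralized qubit data in [17].

The closest results concern tomography with $M$-sample measurements and *unlimited* classical output. Following [6], the works [7, 8] showed that $O(d^3/(\varepsilon^2M\min\{\sqrt M,d\}))$ such measurements suffice. The works [9, 10] proved this optimal when no quantum memory is kept between measurements. None of them limits the message length.

Meanwhile, the authors in [11] treat tomography with $b$-bit outcomes for $M=1$, and those in [12] treat certification with one sample per node. To our knowledge, the case of many quantum samples and a limited message has not been resolved. Its classical counterpart was studied in [13], where the squared error scales as $2^{-b}$ or $1/b$. The $1/b^2$ regime found here does not appear there.

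Several of our tools come from earlier work. Reducing mixed-state estimation to the symmetric subspace is the idea of [8], which uses random purification; we use row symmetrizers instead. On each block we apply the measurement of [18] and the estimator of [19]. Our converse uses the Fisher information approach of [14], a Gaussian prior as in [5], the score formula of [9, 23], and an occupation-number bound from [10].

Section 2 gives the model and the results. Section 3 constructs the protocols, and Section 4 proves the converse bounds. Sections 5 and 6 discuss limitations and conclude.

## 2 Problem Setup

Let $d\ge2$ and $D=2d$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, and $\operatorname{Var}X=\mathbb E\|X-\mathbb EX\|_F^2$. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants. The family $\{V_a\}$ is an orthonormal basis of the $D\times D$ Hermitian matrices. It satisfies $\sum_aV_a\otimes V_a=\mathrm{SWAP}$ and $\sum_aV_a^2=DI$.

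**Data.** A sample consists of a label $y\in\{\pm1\}$ and one copy of a state $\psi\in\mathbb C^d$. Client $k$ draws $M$ independent samples from its own distribution. It therefore holds $\rho_k^{\otimes M}$, where
$$\rho_k=\mathbb E\big[|y\rangle\langle y|\otimes\psi\psi^\dagger\big]=\rho_{k,+}\oplus\rho_{k,-}.$$
Every block-diagonal density matrix on $\mathbb C^D$ arises in this way. The target is $\bar\rho=K^{-1}\sum_k\rho_k$. The clients are *IID* if all $\rho_k$ are equal. In the *non-IID* case the $\rho_k$ are arbitrary.

**Loss.** A classifier is a measurement $(I\pm O)/2$, with $O$ Hermitian and $\|O\|\le1$. Let $A(\rho)$ be the difference of the two diagonal blocks of $\rho$. The probability of misclassifying a new sample is $(1-\operatorname{Tr}OA(\rho))/2$. Its excess over the best classifier is
$$\Delta(O,\rho)=\tfrac12\big(\|A(\rho)\|_1-\operatorname{Tr}OA(\rho)\big).$$
Given an estimate $\hat\rho$, the server outputs $\hat O=\operatorname{sign}A(\hat\rho)$. Each classifier's error is then estimated to within $\|\hat\rho-\bar\rho\|_1/2$, so
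$$\Delta(\hat O,\bar\rho)\le\|\hat\rho-\bar\rho\|_1\le\sqrt D\,\|\hat\rho-\bar\rho\|_F. \tag{1}$$
Optimizing over a QCNN family instead gives the same guarantee relative to the best member of that family.

**Protocols.** The parties may share randomness but not entanglement. Given the randomness, a protocol is a binary tree. At each node, a designated client applies a two-outcome instrument to its quantum memory and announces the outcome to everyone. Each client announces at most $b\ge1$ bits on every path, and each leaf specifies a classifier. Server broadcasts are functions of the history and are free.

Let $\mathcal E_{\rm iid}\le\mathcal E_{\rm non}$ be the minimax values of $\mathbb E\Delta(O,\bar\rho)$ in the two settings. Define
$$\beta=\min\{b,M,d^2\},\qquad s=\min\{b,\sqrt M,d\},$$
$$\Phi_{\rm non}=\beta s,\qquad \Phi_{\rm iid}=\beta\Big(s+\frac Md\Big),\qquad R(\Phi)=\min\Big\{1,\sqrt{\frac{d^3}{K\Phi}}\Big\}.$$
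Below, $c_0$ is a small absolute constant and $C_0$ is a large one.

**Theorem 1 (minimax rates).**

(a) For all parameters, $\mathcal E_{\rm iid}\gtrsim R(\Phi_{\rm iid})$. If $M\le d^2$ or $b\le c_0d^2$, then $\mathcal E_{\rm non}\gtrsim R(\Phi_{\rm non})$.

(b) If $b\ge C_0\ln D$, then $\mathcal E_{\rm non}\lesssim R(\Phi_{\rm non})\ln D$. The protocol uses one message per client and no shared randomness.

(c) If $M\ge d\min\{b,d\}$, $b\ge C_0\ln(dM)$ and $K\beta\ge C_0d^2\ln(2M)$, then $\mathcal E_{\rm iid}\asymp R(\Phi_{\rm iid})$.

When $M\le d\min\{b,d\}$, we have $M/d\le s$ and hence $\Phi_{\rm iid}\le2\Phi_{\rm non}$. Thus (b) also covers the IID range of $M$ that (c) omits. The condition on $K$ is mild, since $Kb\le d^2/16$ already forces a constant excess error (Lemma 3).

**Theorem 2 (rates up to constants).** Both $\mathcal E_{\rm iid}$ and $\mathcal E_{\rm non}$ are of order

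(a) $R(\sqrt M\min\{M,b/L\})$, if $M\le d^2$ and $b\ge C_0\sqrt ML$, where $L=\ln(2+d/\sqrt M)$;

(b) $R(\min\{b',M\}\min\{b',\sqrt M\})$, if $M\le\sqrt d$ and $b'=b/\ln D\ge C_0$;

(c) $R(Md)$, if $M\ge d^2$ and $b\ge C_0d^2\ln(2M)$.

A protocol is *sample-by-sample* if every client measures its samples one after another, once each, with arbitrary classical adaptivity. This includes federated averaging of a QCNN whose circuits each act on one sample.

**Theorem 3.** Every sample-by-sample protocol has worst-case expected excess error $\gtrsim R(\min\{M,\ b(M/d+\ln D)\})$, even for IID clients.

Under the conditions above, Table 1 gives $K\varepsilon^2$, where $K$ is the number of clients needed for a small excess error $\varepsilon$.

*Table 1: Required value of $K\varepsilon^2$, up to logarithmic factors.*

| Regime | IID | Non-IID |
|---|---|---|
| $b^2\le M\le bd$ | $d^3/b^2$ | $d^3/b^2$ |
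| $\sqrt M\le b\le M\le d^2$ | $d^3/(b\sqrt M)$ | $d^3/(b\sqrt M)$ |
| $M\le\min\{b,d^2\}$ | $d^3/M^{3/2}$ | $d^3/M^{3/2}$ |
| $b\le d,\ M\ge bd$ | $d^4/(Mb)$ | $d^3/b^2$ |
| $d\le b\le c_0d^2,\ M\ge d^2$ | $d^4/(Mb)$ | $d^2/b$ |
| $M\ge d^2,\ b\ge C_0d^2\ln(2M)$ | $d^2/M$ | $d^2/M$ |

Our protocols estimate $\bar\rho$ without using its block structure, and (1) transfers every converse to estimation. Hence all three theorems also hold for trace-norm tomography of arbitrary states on $\mathbb C^D$.

## 3 Quantum Federated Protocols

### 3.1 Symmetric Blocks

Fix an integer $1\le m\le\min\{\sqrt M,d\}$, and take $t=m^2$ copies of a client's state $\rho$. We use two standard facts about Schur–Weyl duality (see [3]).

- The isotypic projectors $P_\lambda$, indexed by partitions of $t$ with at most $D$ rows, sum to $I$ and commute with $\rho^{\otimes t}$ and with all permutations. Central elements of the group algebra act as scalars on their ranges. Each range contains a nonzero vector fixed by the permutations within the rows of $\lambda$.
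- When $\{P_\lambda\}$ is measured on $\rho^{\otimes t}$, the number of rows $\kappa$ is distributed as the length of the longest strictly decreasing subsequence of $t$ independent letters drawn from the spectrum of $\rho$.

The second fact gives $\Pr(\kappa\ge n)\le\binom tn/n!\le(e^2t/n^2)^n$. Therefore $\mathbb E\kappa^2\lesssim m^2$.

Let $c$ range over the set partitions of $\{1,\dots,t\}$ with part sizes $\lambda_1,\lambda_2,\dots$. Let $\Pi_c$ project every part onto its symmetric subspace. The sum $\sum_c\Pi_c$ is central, positive semidefinite, and nonzero on the range of $P_\lambda$. It thus acts there as a scalar $\gamma_\lambda>0$.

The client applies the instrument with Kraus operators
$$J_{\lambda,c}=\gamma_\lambda^{-1/2}\,\Pi_cP_\lambda .$$
These are Hermitian, satisfy $\sum J_{\lambda,c}^2=I$, and commute with $\rho^{\otimes t}$. Consequently,
$$\sum_{\lambda,c}J_{\lambda,c}\,\rho^{\otimes t}J_{\lambda,c}=\rho^{\otimes t}. \tag{2}$$
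Thus the instrument preserves the average state, while each part of the observed $c$ lies in its symmetric subspace.

The client cuts each part into as few *blocks* of size at most $m$ as possible. The blocks remain symmetric. Their number $g$ satisfies $g\le t$ and $g\le\kappa+m$, so
$$g\le3d,\qquad\mathbb Eg^2\lesssim m^2. \tag{3}$$

### 3.2 Generating a Single Client's Message

Let $\Pi_n$ project onto the symmetric subspace of $n$ copies, which has dimension $N_n=\binom{D+n-1}{n}$. The Haar average of $(vv^\dagger)^{\otimes n}$ is $\Pi_n/N_n$. By Carathéodory's theorem, there are at most $N_{m+1}^2$ unit vectors $v_\alpha$ with weights $w_\alpha\geq0$ such that
$$\sum_\alpha w_\alpha(v_\alpha v_\alpha^\dagger)^{\otimes n}=\Pi_n/N_n$$
for $n=m+1$. Partial traces give the same identity for smaller $n$.

On a block $B$ of size $n$, the client measures $\{N_nw_\alpha(v_\alpha v_\alpha^\dagger)^{\otimes n}\}$ and sets
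$$X_B=(D+n)v_\alpha v_\alpha^\dagger-I.$$
Since $n\le D$, we have $\|X_B\|_F\le2D$.

For Hermitian $Y$, write $Y_i$ for $Y$ acting on copy $i$. We have
$$\operatorname{Tr}_{n+1}(\Pi_{n+1}Y_{n+1})=\frac{\Pi_n(\operatorname{Tr}Y+\sum_{i\le n}Y_i)}{n+1},\qquad\frac{N_{n+1}}{N_n}=\frac{D+n}{n+1}.$$
Together these give
$$\sum_\alpha\operatorname{Tr}(YX_B)\,N_nw_\alpha(v_\alpha v_\alpha^\dagger)^{\otimes n}=\Pi_n\sum_{i\in B}Y_i. \tag{4}$$

**Lemma 1.** The sum $X=\sum_BX_B$ satisfies $\mathbb EX=t\rho$ and $\operatorname{Var}X\le4D^2\,\mathbb Eg$.

*Proof.* The mean follows from (4) and (2).

Condition on $(\lambda,c)$ and take distinct blocks $B,B'$. Apply (4) to both blocks with $Y=V_a$, and sum over $a$. This shows that the conditional mean of $\operatorname{Tr}X_BX_{B'}$ is the expectation of $\sum_{i\in B,\,i'\in B'}\mathrm{SWAP}_{ii'}$ in the state left by the instrument.

Swaps within a block have expectation $1$, so including them only increases the sum. Averaging with (2) yields
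$$\mathbb E\|X\|_F^2\le4D^2\,\mathbb Eg+t(t-1)\operatorname{Tr}\rho^2.$$
Subtracting $t^2\operatorname{Tr}\rho^2$ completes the proof. ∎

To shorten its message, the client draws $j$ blocks uniformly with replacement. It sends $g$, together with the pair $(n,\alpha)$ for each drawn block. The server forms
$$\tilde\rho=\frac g{jt}\sum_{B\text{ drawn}}X_B.$$

**Lemma 2.** The message has at most $C_1jm\ln(2+d/m)$ bits, for an absolute constant $C_1$. Moreover,
$$\mathbb E\tilde\rho=\rho,\qquad\operatorname{Var}\tilde\rho\lesssim\frac{d^2}{m^2\min\{m,j\}}.$$

*Proof.* The length follows from $g\le m^2$, $n\le m$ and $N_{m+1}\le(e(D+m)/(m+1))^{m+1}$. Given all measurement outcomes, $\tilde\rho$ has mean $X/t$ and variance at most $4D^2g^2/(jt^2)$. Add $\operatorname{Var}X/t^2$ and use (3). ∎

### 3.3 Federated Aggregation

#### 3.3.1 Non-IID Clients

The server averages $K$ independent unbiased estimates. If each has variance $\lesssim d^2/\Phi$, then (1) and the trivial bound $\Delta\le1$ give expected excess error $\lesssim R(\Phi)$.

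Put $\tilde b=b/(C_1\ln(2+d))\ge1$, and choose
$$m=\lfloor\min\{\tilde b,\sqrt M,d\}\rfloor,\qquad j=\lfloor\tilde b/m\rfloor.$$
Lemma 2 then applies within the bit budget, and
$$m^2\min\{m,j\}\asymp\min\{\tilde b,M,d^2\}\min\{\tilde b,\sqrt M,d\}\gtrsim\Phi_{\rm non}/\ln^2D.$$
This proves Theorem 1(b) and the upper bound in Theorem 2(b). For Theorem 2(a), take $m=\lfloor\sqrt M\rfloor$ and the largest $j$ that the budget allows.

If $M\ge d^2$, take $m=d$ and let $\tilde\rho_{\rm all}$ be the average of $X/t$ over $\lfloor M/d^2\rfloor$ batches. Lemma 1 and (3) give
$$\mathbb E\tilde\rho_{\rm all}=\rho,\qquad\operatorname{Var}\tilde\rho_{\rm all}\lesssim d/M,\qquad\|\tilde\rho_{\rm all}\|_F\le12. \tag{5}$$
Rounding its $D^2$ coordinates without bias to multiples of $1/M$ costs $O(d^2\ln 2M)$ bits and adds variance at most $d^2/M^2$. This proves the upper bound in Theorem 2(c).

#### 3.3.2 IID Clients

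Assume the hypotheses of Theorem 1(c). Then $\beta=\min\{b,d^2\}$ and $\Phi_{\rm iid}\asymp\beta M/d$. The clients will compress differences from a running estimate, as in [20], using signs of Gaussian projections, as in [21].

To encode $x\in\mathbb R^n$ with $\|x\|_2\le13$, choose the smallest radius $\varrho\in\{2^i/\sqrt M:i\ge0\}$ with $\varrho\ge\|x\|_2$. Append one coordinate to obtain a vector $x'$ of norm $\varrho$. Send the index of $\varrho$ and the signs $\epsilon_l$ of $\langle\xi_l,x'\rangle$, for $q=\lfloor b/2\rfloor$ shared standard Gaussian vectors $\xi_l$. This fits in $b$ bits.

Let $Q(x)$ consist of the first $n$ coordinates of $\varrho\sqrt{\pi/2}\,q^{-1}\sum_l\epsilon_l\xi_l$. Then
$$\mathbb EQ(x)=x,\qquad\operatorname{Var}Q(x)\lesssim\frac nb\Big(\|x\|_2^2+\frac1M\Big).$$

Suppose the server has broadcast a density matrix $\rho_0$, and put $\delta=\rho-\rho_0$. We claim that a fresh client can supply an unbiased estimate of $\rho$ with variance at most
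$$W\big(d/M+\|\delta\|_F^2\big),\qquad W\asymp d^2/\beta. \tag{6}$$

If $M\ge d^2$, the estimate $\rho_0+Q(\tilde\rho_{\rm all}-\rho_0)$ satisfies (6), by (5).

Otherwise $b\le d$. The client measures all its samples in a shared Haar-random basis $\{u_i\}$. Let $x_i$ be the observed frequency of $u_i$ minus $u_i^\dagger\rho_0u_i$. Since $\delta$ is traceless,
$$\mathbb E\sum_i(u_i^\dagger\delta u_i)\,u_iu_i^\dagger=\frac{\delta}{D+1},\qquad\mathbb E\|x\|_2^2\le\frac1M+\frac{\|\delta\|_F^2}{D+1}.$$
Thus $\rho_0+(D+1)\sum_iQ(x)_iu_iu_i^\dagger$ is unbiased and satisfies (6).

Start from $\rho_0=I/D$. In each stage, average the estimates of $\lceil2W\rceil$ fresh clients, and project onto the density matrices in Frobenius norm. The mean squared errors satisfy $e_0\le1$ and $e_{i+1}\le(d/M+e_i)/2$. After $\lceil\log_2M\rceil$ stages the error is at most $2d/M$, and at most $K/2$ clients have been used.

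Averaging the remaining clients gives mean squared error $\lesssim d^3/(KM\beta)$. With (1), this proves the upper bound in Theorem 1(c).

## 4 Converse Analysis

### 4.1 Analytical Setup

Let $Z$ be a $d\times d$ Hermitian matrix with independent $N(0,a^2/d)$ coordinates in an orthonormal basis. Obtain $\theta$ by clipping its eigenvalues to $[-\frac12,\frac12]$. Clipping is the Frobenius projection onto a convex set, so it is 1-Lipschitz. Define
$$\rho_\theta=\frac{(I+\theta)\oplus(I-\theta)}{D}.$$
Then $A(\rho_\theta)=\theta/d$ and $I/(2D)\preceq\rho_\theta\preceq I/d$.

Given $\theta$, the clients independently hold a state $\sigma_\theta$ that is smooth in $\theta$ and has constant support. For IID clients, $\sigma_\theta=\rho_\theta^{\otimes M}$.

Consider a measurement $\{E_x\}$ with at most $2^b$ outcomes, and put $p_x=\operatorname{Tr}E_x\sigma_\theta$. Null outcomes are discarded. Let $F>0$ be an upper bound on $\mathbb E\|\nabla_\theta\ln p_x\|_F^2$ that holds for all such measurements and all $\|\theta\|\le\frac12$.

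Write $\langle\cdot\rangle$ for the root mean square over outcomes, and set $\ell=\ln(1/p_x)$. Since $\Pr(\ell>b\ln2+u)\le e^{-u}$, we have
$$\langle\ell\rangle\le3b. \tag{7}$$

### 4.2 Results and Discussion

#### 4.2.1 Impact of the Number of Clients

**Lemma 3.** For $a=R(F)/8$, every protocol has $\mathbb E\Delta(O,\rho_\theta)\gtrsim R(F)$. If $Kb\le d^2/16$, then for $a=1/8$ every protocol has $\mathbb E\Delta(O,\rho_\theta)\gtrsim1$.

*Proof.* Fix the shared randomness. A node $u$ is reached with probability $P_u=\prod_kq_{k,u}$, where $q_{k,u}=\operatorname{Tr}E_{k,u}\sigma_\theta$ and $E_{k,u}$ is the accumulated effect of client $k$. At each node, the speaker's effect is the sum of its two successors, and the other effects do not change.

It follows that each $\nabla\ln q_{k,u}$ is a martingale along the random path, starting at zero. Only one of these martingales moves at each step, so they are orthogonal. At the final leaf $\tau$,
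$$\mathbb E\|\nabla\ln P_\tau\|_F^2=\sum_k\mathbb E\|\nabla\ln q_{k,\tau}\|_F^2.$$

Fix $k$ and $\theta$. At every node of another client, draw that client's bit in advance from its conditional law. Given these bits, at most $2^b$ leaves can be reached. Their effects $E_{k,\tau}$ form a measurement, and $\tau$ has law $q_{k,\tau}$. Each summand is therefore at most $F$.

The map $Z\mapsto\sum_\tau P_\tau O_\tau$ is Lipschitz, and $\|O_\tau\|_F\le\sqrt d$. Gaussian integration by parts and Cauchy–Schwarz give
$$\mathbb E\operatorname{Tr}OZ=\frac{a^2}d\,\mathbb E\sum_\tau\operatorname{Tr}(O_\tau\nabla_ZP_\tau)\le a^2\sqrt{KF/d}. \tag{8}$$

Next, $\mathbb E\operatorname{Tr}Z^2=a^2d$ and $\mathbb E\operatorname{Tr}Z^4=a^4(2d+1/d)$. Hölder's inequality then gives $\mathbb E\|Z\|_1\ge ad/\sqrt3$. Also $2\|Z-\theta\|_1\le\operatorname{Tr}Z^2$, because $2(|z|-\frac12)_+\le z^2$. Hence
$$2\,\mathbb E\Delta(O,\rho_\theta)\ge\frac a{\sqrt3}-a^2-\frac{\mathbb E\operatorname{Tr}OZ}{d}.$$

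For $a=R(F)/8$, each subtracted term is at most $a/8$, by (8). This proves the first claim.

For the second, the tree has at most $2^{Kb}$ leaves, and each $\operatorname{Tr}O_\tau Z$ is a centered Gaussian of variance at most $a^2$. Thus $\mathbb E\operatorname{Tr}OZ\le a\sqrt{2Kb\ln2}\le0.3ad$. Finally, $1/\sqrt3-1/8-0.3>0$. ∎

#### 4.2.2 Impact of the Sizes of the Datasets and Messages

Let $\sigma_\theta=\rho^{\otimes M}$ with $\rho=\rho_\theta$, and put $\mu=M/d$. Define the states
$$\omega_x=(\sqrt\rho)^{\otimes M}E_x(\sqrt\rho)^{\otimes M}/p_x.$$
They satisfy $\mathbb E\omega_x=\rho^{\otimes M}$ and $\omega_x\preceq\rho^{\otimes M}/p_x$. Let $G$ be the sum of the $M$ one-sample marginals of $\omega_x$, and put $H=G-M\rho$.

The derivative of $\ln p_x$ along a traceless perturbation $\delta$ of $\rho$ is $\operatorname{Tr}(H\rho^{-1/2}\delta\rho^{-1/2})$. The map $\theta\mapsto\rho_\theta$ scales Frobenius distances by $\sqrt2/D$. Therefore $\|\nabla_\theta\ln p_x\|_F\le3\|H\|_F$.

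**Lemma 4.** For every $w>0$,
$$\mathbb E\|H\|_F^2\lesssim\frac{b\,(w+\langle\|H\|\rangle)}{\ln(1+w/\mu)}, \tag{9}$$
$$\langle\|H\|\rangle\lesssim w+\frac b{\ln(1+w/\mu)}. \tag{10}$$
In addition,
$$\langle\|H\|\rangle\lesssim\mu+\sqrt M, \tag{11}$$
$$\mathbb E\|H\|_F^2\lesssim\min\{M(\mu+\sqrt M),\ Md\}. \tag{12}$$

*Proof.* For Hermitian $Y$, Jensen's inequality gives
$$\operatorname{Tr}YG\le\ln\operatorname{Tr}\big(\omega_xe^{\sum_iY_i}\big)\le\ell+M\operatorname{Tr}\rho(e^Y-I).$$
Since $0\le e^y-1-y\le e^{|y|}-1-|y|$ and $M\rho\preceq\mu I$, it follows that
$$\operatorname{Tr}YH\le\ell+\mu\operatorname{Tr}\big(e^{|Y|}-I-|Y|\big).$$

Choose $Y=\operatorname{sign}(H)\ln(I+|H|/\mu)$, and use $(1+u)\ln(1+u)-u\ge\frac u2\ln(1+u)$ for $u\geq0$. The eigenvalues $h_i$ of $H$ then satisfy
$$\sum_i|h_i|\ln(1+|h_i|/\mu)\le2\ell. \tag{13}$$
This implies $\|H\|\le w+2\ell/\ln(1+w/\mu)$, which with (7) gives (10).

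The function $h/\ln(1+h/\mu)$ is increasing for $h>0$. Considering $h\le w$ and $h>w$ separately shows that it is at most $(w+h)/\ln(1+w/\mu)$. Hence (13) gives
$$\|H\|_F^2\le\frac{2\ell\,(w+\|H\|)}{\ln(1+w/\mu)}.$$
Cauchy–Schwarz and (7) now prove (9).

For (11), we follow the occupation-number argument of [10]. Let $n=\lceil\sqrt M\rceil+1$. For a unit vector $v$, the operator $\mathsf N=\sum_i(vv^\dagger)_i$ has nonnegative integer spectrum, and
$$\Big(\frac{(\mathsf N-n)_+}n\Big)^n\preceq\binom{\mathsf N}n=\sum_{|B|=n}(vv^\dagger)^{\otimes B}\preceq\sum_{|B|=n}\Pi_B.$$
Here $\Pi_B$ symmetrizes the copies in $B$, so the right side does not depend on $v$.

Take $v$ to be a top eigenvector of $G$. Apply Jensen's inequality in $\omega_x$, and average over $x$:
$$\mathbb E\Big(\frac{(\|G\|-n)_+}n\Big)^n\le\binom Mn\frac{N_n}{d^n}\le\Big(\frac{e^2M(D+n)}{n^2d}\Big)^n.$$
As $n\ge2$, this gives $\langle\|G\|\rangle\le n+e^2(2M/n+\mu)$. Since $\|H\|\le\|G\|+\mu$, (11) follows.

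The first bound in (12) follows from (11) and $\|H\|_F^2\le\|H\|_1\|H\|\le2M\|H\|$. For the second, Jensen's inequality bounds $\mathbb E(\operatorname{Tr}V_aH)^2$ by the variance of $\sum_i(V_a)_i$ in $\rho^{\otimes M}$. This variance is at most $M\operatorname{Tr}\rho V_a^2$, and summing over $a$ gives $MD$. ∎

*Proof of the IID bound in Theorem 1(a).* Take $w=\mu$ in (9) and (10), and use (11). We obtain
$$\mathbb E\|H\|_F^2\lesssim b\big(\mu+\min\{b,\sqrt M\}\big)\lesssim b(\mu+s).$$
The last step holds because $\sqrt M\le\mu$ whenever $\sqrt M\ge d$. This settles the case $\beta=b$. The two bounds in (12) settle $\beta=M$ and $\beta=d^2$, respectively. Hence we may take $F\asymp\Phi_{\rm iid}$ in Lemma 3. ∎

*Proof of the lower bounds in Theorem 2.* For (a), take $w=\sqrt M\ge\mu$. Then (9) and (11) give $\mathbb E\|H\|_F^2\lesssim b\sqrt M/L$.

For (b), take $w=1$, so that $\ln(1+w/\mu)\gtrsim\ln D$. Then (9)–(11) give $\mathbb E\|H\|_F^2\lesssim b'\min\{b',\sqrt M\}$.

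In both cases, combine this with the bound $M^{3/2}$ from (12) and apply Lemma 3. Part (c) is contained in Theorem 1(a). ∎

For $KM\ge d^2$, giving all samples to one client in Theorem 2(c) yields the centralized rate $d/\sqrt{KM}$. Whenever that rate is below a small constant, Theorem 1(a) shows that QFL can match it only if $M\gtrsim d^2$ and $b\gtrsim d^2$. Theorem 2(c) shows that these conditions suffice, up to a logarithm in $b$.

#### 4.2.3 Impact of the Local Measurement

*Proof of Theorem 3.* The measurements arising in the proof of Lemma 3 are now coarse-grainings of adaptive sequences of one-sample measurements. Let $T_i$ be the effect observed on sample $i$, with $T_i=I$ if it is unused. Set
$$\chi_i=\frac{\sqrt\rho\,T_i\sqrt\rho}{\operatorname{Tr}\rho T_i},\qquad\Gamma=\sum_i\chi_i.$$
Each $\chi_i$ is a density matrix whose mean, given the past, is $\rho$. Moreover, $G=\mathbb E[\Gamma\mid x]$. Orthogonality of martingale increments gives $\mathbb E\|H\|_F^2\le M$.

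We also have $e^{\chi_i}\preceq I+2\chi_i$. Applying the Golden–Thompson inequality successively, as in matrix Chernoff bounds [22], gives
$$\mathbb E\operatorname{Tr}e^\Gamma\le D(1+2/d)^M\le De^{2\mu}.$$
Hence $\langle\|H\|\rangle\lesssim\mu+\ln D$. Now apply (9) with $w=\mu$, followed by Lemma 3. ∎

For example, let $M=d$ and $b=\lceil\sqrt d\rceil$, with $d$ large and $\varepsilon$ small. Sample-by-sample protocols need $K\gtrsim d^{5/2}/(\varepsilon^2\ln d)$ clients. A protocol that shortens its message by measuring only $b$ samples jointly needs $K\gtrsim d^{9/4}/\varepsilon^2$, by Theorem 1(a). The protocol of Section 3 succeeds with $K=O(d^2\ln^2d/\varepsilon^2)$.

#### 4.2.4 Impact of Non-IID Data

It remains to prove the non-IID bound in Theorem 1(a). Put $r=\min\{b,d\}$. If $M\le dr$, or if $M\le d^2$ and $b>c_0d^2$, then $\Phi_{\rm iid}\lesssim\Phi_{\rm non}$ and the IID bound suffices. We may therefore assume $M>dr$ and $b\le c_0d^2$. In this range, $\Phi_{\rm non}=br$.

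Let $\mathcal G$ be the law of $r$ independent centered complex Gaussian vectors $z_i$ with covariance $\rho=\rho_\theta$. Put $S=r^{-1}\sum_iz_iz_i^\dagger$, and let $\nu=(\operatorname{Tr}S)\,\mathcal G$. This is a probability measure because $\operatorname{Tr}\rho=1$.

Each client independently draws its vectors from $\nu$, and $\rho_k$ is the block-diagonal part of $S/\operatorname{Tr}S$. Thus $\mathbb E_\nu\rho_k=\rho_\theta$ and $\sigma_\theta=\mathbb E_\nu\rho_k^{\otimes M}$. Standard moment bounds for the norm of a $D\times r$ Gaussian matrix give
$$\mathbb E_{\mathcal G}\|S\|^4\lesssim r^{-4},\qquad\mathbb E_{\mathcal G}(\operatorname{Tr}S)^2\le2. \tag{14}$$

**Lemma 5.** For this family and every $M$, one may take $F\asymp br$.

*Proof.* Now put $H=rD(\mathbb E[S\mid x]-\rho)$. The Gaussian score with respect to $\rho$ is $r\rho^{-1}(S-\rho)\rho^{-1}$, and the factor $\operatorname{Tr}S$ does not depend on $\theta$. Hence $\|\nabla_\theta\ln p_x\|_F\le6\|H\|_F$.

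Let $Y$ be Hermitian with $\|Y\|\le1/8$, and put $U=2D\sqrt\rho\,Y\sqrt\rho$. Then $\|U\|\le1/2$ and $\|U\|_F\le4\|Y\|_F$. Using $-\ln(1-u)-u\le u^2$ for $|u|\le1/2$, we find
$$\mathbb E_{\mathcal G}\,e^{2rD\operatorname{Tr}Y(S-\rho)}=\big(e^{\operatorname{Tr}U}\det(I-U)\big)^{-r}\le e^{16r\|Y\|_F^2}.$$

The conditional law of the vectors given $x$ has density at most $\operatorname{Tr}S/p_x$ with respect to $\mathcal G$. Jensen's inequality, Cauchy–Schwarz and (14) therefore give
$$\operatorname{Tr}YH\le\ell+1+8r\|Y\|_F^2.$$
Choosing $Y=H/(16r+8\|H\|)$ yields
$$\|H\|_F^2\le16(\ell+1)(2r+\|H\|). \tag{15}$$

Since $\|H\|\le\|H\|_F$, (15) implies $\|H\|\lesssim r+\ell+1$, so $\langle\|H\|\rangle\lesssim b$. Separately, (14) gives $\mathbb E_\nu\|S\|^2\lesssim r^{-2}$, so $\langle\|H\|\rangle\lesssim d$. Thus $\langle\|H\|\rangle\lesssim r$. Averaging (15) with (7) proves the lemma. ∎

Lemmas 3 and 5 bound the excess error for $\rho_\theta$, whereas the target is the realized average $\bar\rho$. By (14),
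$$\mathbb E_\nu\|\rho_k\|_F^2\le\mathbb E_{\mathcal G}\frac{\|S\|_F^2}{\operatorname{Tr}S}\le\mathbb E_{\mathcal G}\|S\|\lesssim\frac1r.$$
It follows that $\mathbb E\|\bar\rho-\rho_\theta\|_1\lesssim\sqrt{d/(Kr)}$. Because $\Delta(O,\cdot)$ is 1-Lipschitz in trace norm,
$$\mathcal E_{\rm non}\ge c\,R(br)-C\sqrt{d/(Kr)} \tag{16}$$
for absolute constants $c,C>0$.

If $Kb\le d^2/16$, the second part of Lemma 3 already gives a constant lower bound. Otherwise, $1\le b\le c_0d^2$ implies both
$$\frac d{Kr}\le c_0\,\frac{d^3}{Kbr}\qquad\text{and}\qquad\frac d{Kr}\le16\max\Big\{\frac1d,\frac b{d^2}\Big\}\le16\sqrt{c_0}.$$
For small enough $c_0$, the second term in (16) is at most half the first. This completes the proof of Theorem 1. ∎

Thus, for $b\le c_0d^2$, heterogeneity costs at most a logarithmic factor while $M\le d\min\{b,d\}$. Beyond that threshold, further local samples continue to help IID networks, but they no longer improve the non-IID rate by more than a logarithm.

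## 5 Challenges and Future Outlook

Several gaps remain. Outside Theorems 1(c) and 2, our bounds can differ by a factor $\ln D$. The protocols require at least logarithmically many bits per client, and Theorem 1(c) requires enough clients to run its preliminary stages. The non-IID rate is not determined when $M>d^2$ and $c_0d^2<b<C_0d^2\ln(2M)$.

The converse bounds concern arbitrary data distributions and comparison with the best classifier. A fixed small QCNN family, or a structured dataset such as that of [1], may be much cheaper to learn. Our loss is the error on a single test copy, whereas [1] trains on expectation values. Finally, our measurements need local quantum memory, and we make no claim about their circuit complexity. Efficient implementations and extensions to low-rank data are natural next steps.

## 6 Conclusion

We have characterized the accuracy of QFL over limited classical links, for both IID and non-IID quantum data. A one-shot protocol based on symmetric blocks comes within a logarithm of the non-IID limit, and a staged refinement attains the IID limit for large local datasets. The converse bounds hold under arbitrary classical interaction. They show when federation can match centralized learning, when joint local measurements are needed, and when heterogeneity has a cost.
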